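\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sy}{\mathbb{S}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\pf}{\medskip\noindent{\sl Proof.} }

\begin{document}

\title[From indecomposables to primitives]{From indecomposables to
primitives: a short proof of freeness and cofreeness for twisted
bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\Sy$-module, twisted bialgebra, free associative algebra,
free Lie algebra, combinatorial Hopf algebra}

\begin{abstract}
We give a short, self-contained proof of a theorem of Livernet: for a
connected twisted bialgebra, the cosymmetrized bialgebra is free, the
symmetrized bialgebra is cofree, and, in the cocommutative case in
characteristic zero, the primitive elements of the former are
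functorially the free Lie algebra on those of the latter.

We check directly that the canonical map to the tensor coalgebra on
the indecomposables is multiplicative. An elementary lemma on graded
algebras shows that this map is bijective, and the same lemma produces
primitive free generators in the cocommutative case. The theorems of
Loday--Ronco and Cartier--Milnor--Moore are not used, and no
finiteness hypothesis is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A twisted bialgebra is a bialgebra in the category of $\Sy$-modules,
that is, of sequences $(A_n)_{n\geq0}$ of representations of the
symmetric groups. This paper is about the free and cofree structures
that appear once the group actions are forgotten.

\medskip

Twisted algebraic structures go back to Barratt \cite{Ba}, and twisted
bialgebras were studied by Stover \cite{St}. Patras and Reutenauer
\cite{PR} showed that a twisted bialgebra $(A,m,\Delta)$ carries two
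ordinary bialgebra structures, the {\sl symmetrized} one
$\bar A=(A,\hat m,\bar\Delta)$ and the {\sl cosymmetrized} one
$\hat A=(A,\bar m,\hat\Delta)$. Livernet extended these constructions
to operads and derived the following result \cite[Theorem 4.2.2]{Li},
which accounts for the freeness and cofreeness of many combinatorial
Hopf algebras.

\medskip

\noindent{\bf Theorem.} {\it Let $A$ be a connected twisted bialgebra
over a field $\kk$ and let $P=\Prim_{\bar\Delta}(A)$.
\begin{itemize}
\item[(i)] The algebra $\hat A$ is free and the coalgebra $\bar A$ is
cofree, both on $P$.
\item[(ii)] If $\Delta$ is cocommutative and $\kk$ has characteristic
$0$, the Lie algebra $\Prim_{\hat\Delta}(A)$ is isomorphic to the free
Lie algebra on $P$, functorially in $A$.
\end{itemize}}

\medskip

In \cite{Li}, part (i) comes from a theorem on unital infinitesimal
bialgebras over a regular operad and from the rigidity theorem of Loday
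and Ronco \cite[Theorem 2.6]{LR}. Part (ii) is proved for finite
dimensional $A_n$, using the Cartier--Milnor--Moore theorem and
\cite[Lemma 22]{PR}. Aguiar and Mahajan obtain freeness in the language
of species \cite[\S16.1.7]{AM10}, \cite[\S3.3]{AM14}, again by
reduction to the Loday--Ronco theorem. The work in that theorem lies in
constructing a projector $e$ onto the primitive elements. One induction
shows that its values are primitive, a second shows that it kills
products, and an inversion of power series concludes. For other
treatments of this rigidity see \cite{FMP} and \cite[Chapter 13]{AM20},
and for its origin in the theory of cogroups see \cite{Be}.

Our proof needs no such projector. We use the quotient map $\pi$ onto
the space $Q$ of indecomposables, which kills products by definition.
The induced coalgebra morphism $\gamma:A\to T(Q)$ is then
multiplicative by a one-line computation. A morphism into a free
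algebra is bijective as soon as it is bijective on indecomposables
(lemma \ref{L-free}), so $\gamma$ gives freeness and cofreeness at
once. For (ii), a recursion corrects each element by products so as to
make it primitive, and the same lemma applies again. The table lists
the steps; $\Delta$ is cocommutative in the last two rows.

\bigskip

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Field & Isomorphism & Structure preserved & Thm\\ \hline
any & $\gamma:A\to T(Q)$ & $\bar m$ and $\bar\Delta$ & \ref{T-free}\\ \hline
any & $h:T(P)\to A$ & $\bar m$ and $\hat\Delta$ & \ref{T-hopf}\\ \hline
char.\ $0$ & $\Lie(P)\to\Prim_{\hat\Delta}(A)$ & Lie bracket & \ref{T-lie}\\ \hline
\end{tabular}
\end{center}

\bigskip

What we contribute is the arrangement of the proof; its ingredients have
earlier sources. Once $Q$ is identified with $P$, the map $\gamma$ is
the map $G$ of \cite{LR}. Lemma \ref{L-free} is standard; compare
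\cite[Proposition 2.2]{Fo}. Making free generators primitive is the
method of Aguiar, Bergeron and Thiem \cite[Proposition 22]{ABT}, who use
the Eulerian idempotent in characteristic $0$. That finite dimension is
unnecessary for the freeness of the Lie algebra also follows from
Foissy's theorem \cite[Theorem 4.1]{Fo}. Our recursion is a
Dynkin-type operator, written in closed form for set partitions by
Lauve and Mastnak \cite{LM}; see also \cite{AM13}. Theorem
\ref{T-hopf} is in substance a case of the rigidity of unshuffle
bialgebras \cite[Appendix]{Bu}, \cite[Theorem 12]{FMP}. None of these
results is assumed below.

\medskip

Section 1 fixes the notation and proves the lemma. Part (i) is proved in
section 2 and part (ii) in section 3. Section 4 illustrates the two
maps on combinatorial Hopf algebras.

\medskip

The field $\kk$ is arbitrary unless we say otherwise. Maps between
graded spaces preserve the degree, and there are no Koszul signs.

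\section{Twisted bialgebras and graded algebras}

In this section we write the axioms of a twisted bialgebra in
components and recall a criterion for a morphism of algebras to be
bijective.

\subsection{Twisted bialgebras}

\subsubsection{Definition}\label{D-twisted}
Put $[n]=\{1,\ldots,n\}$. The degree $n$ part of the $k$-th tensor power
of an $\Sy$-module $A$ is the direct sum of the spaces
$A_{|S_1|}\otimes\cdots\otimes A_{|S_k|}$ over the ordered partitions
$(S_1,\ldots,S_k)$ of $[n]$, empty blocks being allowed. A block $S$ is
always identified with $[|S|]$ by the increasing bijection. A
{\sl twisted bialgebra} $(A,m,\Delta)$ is a bialgebra for this tensor
product. It is {\sl connected} if $A_0=\kk$, which we assume from now on.

For $a\in A_p$ and $b\in A_q$, let $ab=\bar m(a,b)$ be the value of $m$
on $a\otimes b$ in the summand $([p],p+[q])$. This makes
$A=\bigoplus_nA_n$ a graded associative algebra with unit $1\in A_0$.
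For $x\in A_n$, we write $x_{S_1}\otimes\cdots\otimes x_{S_k}$ for the
component of the iterated coproduct of $x$ in the summand
$(S_1,\ldots,S_k)$. As in Sweedler's notation, this stands for a sum of
tensors. The axioms give the following rules.
\begin{itemize}
\item[(a)] Counit: $x_\emptyset\otimes x_{[n]}=1\otimes x$ and
$x_{[n]}\otimes x_\emptyset=x\otimes1$.
\item[(b)] Coassociativity: applying to a factor $x_U$ the component of
$\Delta$ indexed by $U=S\sqcup T$ replaces it by $x_S\otimes x_T$.
\item[(c)] Compatibility: if $S\sqcup T=[p]$ and $S'\sqcup T'=[q]$, then
\[
(ab)_{S\cup(p+S')}\otimes(ab)_{T\cup(p+T')}=a_Sb_{S'}\otimes a_Tb_{T'}.
\]
\item[(d)] If $\Delta$ is cocommutative, permuting the blocks permutes
the tensor factors.
\end{itemize}
Rule (c) is one component of
$\Delta m=(m\otimes m)(\Id\otimes\tau\otimes\Id)(\Delta\otimes\Delta)$,
where $\tau$ is the symmetry. The products on its right side are again
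given by $\bar m$, because $S$ precedes $p+S'$ and $T$ precedes $p+T'$.

\subsubsection{The two coproducts}
For $x\in A_n$ put $\Delta_i(x)=x_{[i]}\otimes x_{[n]\setminus[i]}$ and
\[
\bar\Delta(x)=\sum_{i=0}^n\Delta_i(x),\qquad
\hat\Delta(x)=\sum_{S\sqcup T=[n]}x_S\otimes x_T.
\]
Both are counital and coassociative by (a) and (b). Summing (c) over all
partitions gives $\hat\Delta(ab)=\hat\Delta(a)\hat\Delta(b)$, so
$\hat A=(A,\bar m,\hat\Delta)$ is a bialgebra. The coalgebra underlying
$\bar A$ is $(A,\bar\Delta)$; the product $\hat m$ of $\bar A$ plays no
part in the theorem. On initial intervals, (c) and (a) give
\begin{equation}\label{E-cut}
\Delta_i(ab)=\begin{cases}
\Delta_i(a)(1\otimes b) & \text{if } i\leq p,\\
(a\otimes1)\Delta_{i-p}(b) & \text{if } i>p.
\end{cases}
\end{equation}

\subsection{Indecomposables}
For a graded algebra $B$ which is connected, meaning $B_0=\kk$, put
$B_+=\bigoplus_{n>0}B_n$ and $Q(B)=B_+/B_+^2$. For a graded space $V$
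with $V_0=0$, let $T(V)$ be its tensor algebra, so that $Q(T(V))=V$. A
graded algebra is {\sl free} if it is isomorphic to some $T(V)$. As in
\cite{Li,LR}, a connected coalgebra is {\sl cofree} if it is isomorphic
to some $T(V)$ with the deconcatenation coproduct. The primitive
elements for deconcatenation are those of $V$.

\subsubsection{Lemma}\label{L-free}
{\it Let $\varphi:B\to C$ be a morphism of connected graded algebras,
with $C$ free. If $Q(\varphi)$ is bijective, then so is $\varphi$.}

\pf A morphism of connected graded algebras that is onto on
indecomposables is onto, by induction on the degree: each element of
positive degree in the target is an element of the image plus a sum of
products of elements of lower degree. Hence $\varphi$ is onto. Lifting
the free generators of $C$ gives a morphism $s:C\to B$ with
$\varphi s=\Id$. Since $Q(s)=Q(\varphi)^{-1}$, the morphism $s$ is onto
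as well. So $s$ is bijective, with inverse $\varphi$.\hfill$\Box$

\section{Freeness and cofreeness}

In this section we prove part (i). Let $Q=Q(A)$ for the product
$\bar m$, and let $\pi:A\to Q$ be the projection, with $\pi(1)=0$.

\subsection{The canonical map}
Define $\gamma:A\to T(Q)$ by $\gamma(1)=1$ and, for $x\in A_n$ with
$n\geq1$,
\begin{equation}\label{E-gamma}
\gamma(x)=\sum_{i=1}^n\pi(x_{[i]})\,\gamma(x_{[n]\setminus[i]}).
\end{equation}
By (b), this unfolds to
\begin{equation}\label{E-words}
\gamma(x)=\sum\pi(x_{I_1})\cdots\pi(x_{I_k}),
\end{equation}
a sum over the partitions of $[n]$ into nonempty intervals
$I_1<\cdots<I_k$.

\subsubsection{Theorem}\label{T-free}
{\it The map $\gamma$ is bijective. It takes $\bar m$ to concatenation
and $\bar\Delta$ to deconcatenation, and it restricts to a bijection
$\pi:P\to Q$, where $P=\Prim_{\bar\Delta}(A)$. In particular $\hat A$ is
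a free algebra and $\bar A$ is a cofree coalgebra, both on $P$.}

\pf Deconcatenating a word in \eqref{E-words} amounts to choosing an
initial interval $[i]$ that is a union of blocks. By (b), the terms with
a given $i$ add up to $(\gamma\otimes\gamma)\Delta_i(x)$. So $\gamma$ is
a morphism of coalgebras.

We prove $\gamma(ab)=\gamma(a)\gamma(b)$ by induction on the degree $p$
of $a$, the case $p=0$ being trivial. For $p>0$, insert \eqref{E-cut} in
\eqref{E-gamma}. The terms with $i>p$ vanish, since $\pi$ kills $A_+^2$.
There remains
\[
\gamma(ab)=\sum_{i=1}^p\pi(a_{[i]})\,\gamma(a_{[p]\setminus[i]}\,b)
=\sum_{i=1}^p\pi(a_{[i]})\,\gamma(a_{[p]\setminus[i]})\,\gamma(b)
=\gamma(a)\gamma(b).
\]

For $x\in A_+$, the element $\gamma(x)$ is $\pi(x)$ plus words of length
at least $2$. Thus $Q(\gamma)=\Id$, and $\gamma$ is bijective by lemma
\ref{L-free}. As an isomorphism of coalgebras it maps $P$ onto $Q$, and
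therefore it agrees with $\pi$ on $P$.\hfill$\Box$

\subsubsection{Remark}
Formula \eqref{E-cut} is the unital infinitesimal relation, read degree
by degree. The argument therefore also proves the Loday--Ronco theorem
for connected graded unital infinitesimal bialgebras. The proof of
freeness uses only \eqref{E-cut}, \eqref{E-gamma} and the counit, so it
does not need coassociativity.

\section{The cocommutative case}

In this section $\Delta$ is cocommutative. We show that $\hat A$ is
freely generated by primitive elements, and deduce part (ii).

\subsection{Primitive generators}

\subsubsection{Definition}
Define $\theta:A_+\to A_+$ by requiring, for $x\in A_n$, that
\begin{equation}\label{E-theta}
x=\sum_{S\sqcup T=[n],\ 1\in S}\theta(x_S)\,x_T.
\end{equation}
The term with $T=\emptyset$ is $\theta(x)$. The others involve $\theta$
only in lower degrees and lie in $A_+^2$. So \eqref{E-theta} determines
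$\theta$ recursively, and $\pi\theta=\pi$ on $A_+$.

\subsubsection{Proposition}\label{P-prim}
{\it The values of $\theta$ are primitive for $\hat\Delta$.}

\pf We use induction on the degree $n$ of $x$. In each term of
$\hat\Delta(x)$, exactly one of the two blocks contains $1$, and $1$ is
its least element. Expand the corresponding factor by \eqref{E-theta}.
By (b),
\[
\hat\Delta(x)=\sum_{(S,U,W)}\theta(x_S)x_U\otimes x_W
+\sum_{(U,S,W)}x_U\otimes\theta(x_S)x_W,
\]
where both sums run over ordered partitions of $[n]$ with $1\in S$. By
(d), the second sum can also be computed from the components
$x_S\otimes x_U\otimes x_W$. Grouping the terms by $T=U\cup W$ gives
\[
\hat\Delta(x)=\sum_{S\sqcup T=[n],\ 1\in S}
\bigl(\theta(x_S)\otimes1+1\otimes\theta(x_S)\bigr)\,\hat\Delta(x_T).
\]
Applying the algebra morphism $\hat\Delta$ to \eqref{E-theta} gives
instead
\[
\hat\Delta(x)=\sum_{S\sqcup T=[n],\ 1\in S}
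\hat\Delta\bigl(\theta(x_S)\bigr)\,\hat\Delta(x_T).
\]
By induction, the terms with $T\neq\emptyset$ in these two sums agree.
Hence so do the terms with $T=\emptyset$, which says that $\theta(x)$ is
primitive.\hfill$\Box$

\medskip

From now on $T(V)$ denotes the tensor algebra with the bialgebra
structure for which $V$ is primitive.

\subsubsection{Theorem}\label{T-hopf}
{\it The algebra morphism $h:T(P)\to\hat A$ extending $\theta|_P$ is an
isomorphism of bialgebras, functorial in $A$.}

\pf By theorem \ref{T-free}, the algebra $\hat A$ is free and
$Q(h)=\pi\theta|_P=\pi|_P$ is bijective. So $h$ is bijective by lemma
\ref{L-free}. It preserves the coproduct because it does so on
generators, by proposition \ref{P-prim}. A morphism of twisted
bialgebras preserves the products and all the components
$x_S\otimes x_T$. It therefore respects $P$ and commutes with $\theta$,
hence with $h$.\hfill$\Box$

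\subsection{The Lie algebra of primitive elements}
It remains to know the primitive elements of a tensor algebra. This is
the classical theorem of Friedrichs (see \cite[Chapter 1]{Re}). We
recall Dynkin's argument so that the proof is complete.

\subsubsection{Lemma}\label{L-Friedrichs}
{\it In characteristic $0$, the canonical morphism $\iota$ from the free
Lie algebra $\Lie(V)$ to $\Prim T(V)$ is bijective.}

\pf Both spaces are graded by word length, and $\iota$ preserves it.
Define $\rho:T(V)\to\Lie(V)$ by $\rho(1)=0$, $\rho(v)=v$ and
$\rho(vw)=[v,\rho(w)]$, for $v\in V$ and $w\in T(V)_+$.

In the action of $T(V)$ on $\Lie(V)$ that extends $\ad$ on $V$, the
element $\iota(x)$ acts as $\ad x$. Hence
$\rho(\iota(x)w)=[x,\rho(w)]$ for $w\in T(V)_+$, and $\rho\iota$ is a
derivation fixing $V$. It is thus multiplication by $k$ in length $k$,
so $\iota$ is injective.

Put $N(w)=\sum\iota\rho(w_{(1)})\,w_{(2)}$. Then $N(1)=0$, and
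\[
N(vw)=\sum\bigl(\iota\rho(vw_{(1)})+\iota\rho(w_{(1)})\,v\bigr)w_{(2)}
=vw+vN(w).
\]
So $N$ is multiplication by $k$ in length $k$. A primitive $w$ of length
$k\geq1$ therefore satisfies $kw=N(w)=\iota\rho(w)$, and $\iota$ is
onto.\hfill$\Box$

\subsubsection{Theorem}\label{T-lie}
{\it Let $A$ be a connected cocommutative twisted bialgebra over a field
of characteristic $0$. Then $\theta$ induces an isomorphism of Lie
algebras, functorial in $A$,
\[
\Lie\bigl(\Prim_{\bar\Delta}(A)\bigr)\longrightarrow\Prim_{\hat\Delta}(A).
\]}

\pf By theorem \ref{T-hopf}, $h$ restricts to a functorial isomorphism
$\Prim T(P)\to\Prim_{\hat\Delta}(A)$. Compose it with
$\iota$.\hfill$\Box$

\subsubsection{Remark}
The hypothesis on the characteristic cannot be dropped here. Take
$A_n=\kk$ for all $n$, with trivial actions and all structure maps given
by $\kk\otimes\kk=\kk$. Then $\hat A=\kk[X]$ and $\Lie(P)=P=\kk X$,
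whereas in characteristic $p$ the element $X^p$ is also primitive.

\section{Application to combinatorial Hopf algebras}

The results above apply to every connected Hopf algebra in
$\Sy$-modules over a multiplicative Hopf operad, since such an object is
a twisted bialgebra \cite{Li}. In this section we look at two known
examples. Note first that the proof of theorem \ref{T-hopf} gives an
isomorphism $T(V)\to\hat A$ for any graded complement $V$ of $A_+^2$ in
$A_+$. In examples, such a complement can be read off a basis.

\subsection{Permutations}
Let $A_n=\kk[S_n]$. The product is shifted concatenation, and $\sigma_S$
is the standardized subword of $\sigma$ in the positions $S$. Then
$\bar A$ is the Malvenuto--Reutenauer Hopf algebra \cite{MR}. The space
$Q$ has a basis of classes $\langle\sigma\rangle$ indexed by the
connected permutations, those of positive degree that are not products
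in a nontrivial way. The map $\gamma$ cuts a permutation in all possible
ways into pieces with connected standardizations. For instance
\[
\gamma(231)=\langle231\rangle+\langle1\rangle\langle21\rangle
+\langle1\rangle^3,\qquad
\gamma(132)=\langle1\rangle\langle21\rangle+\langle1\rangle^3,
\]
so $231-132$ is primitive in $\bar A$. Over any field, the elements
$\theta(\sigma)$ with $\sigma$ connected are primitive free generators
of $\hat A$. For instance
\[
\theta(21)=21-12,\qquad \theta(231)=231-132-213+123.
\]

\subsection{Set compositions}
Patras and Schocker \cite{PS} consider the cocommutative twisted
bialgebra spanned by ordered partitions into nonempty blocks, with
concatenation as product and restriction as coproduct. Here $Q$ has a
basis indexed by the reduced set compositions, the nonempty ones that
are not a shifted concatenation of two nonempty ones. The symmetrized
coalgebra is cofree on them. Over any field, their images under $\theta$
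are primitive free generators of the cosymmetrized bialgebra, and in
characteristic $0$ they freely generate its primitive Lie algebra.

\begin{thebibliography}{99}

\bibitem{ABT} M. Aguiar, N. Bergeron and N. Thiem, {\it Hopf monoids
from class functions on unitriangular matrices}, arXiv:1203.1572.

\bibitem{AM10} M. Aguiar and S. Mahajan, {\it Monoidal functors, species
and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{AM13} M. Aguiar and S. Mahajan, {\it Hopf monoids in the
category of species}, arXiv:1210.3120.

\bibitem{AM14} M. Aguiar and S. Mahajan, {\it On the Hadamard product of
Hopf monoids}, arXiv:1209.1363.

\bibitem{AM20} M. Aguiar and S. Mahajan, {\it Bimonoids for hyperplane
arrangements}, Cambridge University Press, 2020.

\bibitem{Ba} M. G. Barratt, {\it Twisted Lie algebras}, Lecture Notes in
Math. 658, Springer, 1978, 9--15.

\bibitem{Be} I. Berstein, {\it On co-groups in the category of graded
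algebras}, Trans. Amer. Math. Soc. 115 (1965), 257--269.

\bibitem{Bu} E. Burgunder, {\it A symmetric version of Kontsevich graph
complex and Leibniz homology}, arXiv:0804.2052.

\bibitem{Fo} L. Foissy, {\it Primitive elements of a connected free
bialgebra}, arXiv:2309.16199.

\bibitem{FMP} L. Foissy, C. Malvenuto and F. Patras, {\it Infinitesimal
and $B_\infty$-algebras, finite spaces, and quasi-symmetric functions},
arXiv:1403.7488.

\bibitem{LM} A. Lauve and M. Mastnak, {\it The primitives and antipode
in the Hopf algebra of symmetric functions in noncommuting variables},
arXiv:1006.0367.

\bibitem{Li} M. Livernet, {\it From left modules to algebras over an
operad: application to combinatorial Hopf algebras}, Ann. Math. Blaise
Pascal 17 (2010), 47--96; arXiv:math/0607427.

\bibitem{LR} J.-L. Loday and M. Ronco, {\it On the structure of cofree
Hopf algebras}, J. Reine Angew. Math. 592 (2006), 123--155.

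\bibitem{MR} C. Malvenuto and C. Reutenauer, {\it Duality between
quasi-symmetric functions and the Solomon descent algebra}, J. Algebra
177 (1995), 967--982.

\bibitem{PR} F. Patras and C. Reutenauer, {\it On descent algebras and
twisted bialgebras}, Mosc. Math. J. 4 (2004), 199--216.

\bibitem{PS} F. Patras and M. Schocker, {\it Trees, set compositions and
the twisted descent algebra}, J. Algebraic Combin. 28 (2008), 3--23.

\bibitem{Re} C. Reutenauer, {\it Free Lie algebras}, Oxford University
Press, 1993.

\bibitem{St} C. R. Stover, {\it The equivalence of certain categories of
twisted Lie and Hopf algebras over a commutative ring}, J. Pure Appl.
Algebra 86 (1993), 289--326.

\end{thebibliography}

\end{document}
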